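\documentclass[letterpaper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\kb}{\mathrm{k}_\mathrm{B}}
\newcommand{\Hb}{H_\mathrm{b}}
\newcommand{\mub}{\mu_\mathrm{b}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Discrete breathers for changing the Arrhenius exponent of a cold lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Discrete breathers have been proposed as the cause of mineral reactions that occur far below their usual temperatures. The estimates behind this proposal rest on postulated creation rates and lifetimes. We work instead from the equations of motion of the same model, the potassium layer of muscovite, and all our bounds are uniform in the size of the lattice. In equilibrium, breathers give no acceleration: sites acquire a large energy $E$ at a rate below $\exp(-E/\kb T-cE^{2/9})$. Now let one site be coupled, with arbitrarily small strength $\eps$, to a reservoir at a temperature $T'>T$. We prove that its Arrhenius exponent jumps from $E/\kb T$ to $E/\kb T'$. For athermal noise the exponential factor disappears altogether. The lattice temperature matters only up to an energy of order $\log^6(1/\eps)$, however high the barrier. The resulting amplification is exponential in the barrier height.
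\end{abstract}

\section{Introduction}

MacKay and Aubry~\cite{MA94} suggested that discrete breathers (DBs), the localized vibrations of nonlinear lattices, could produce apparent violations of Arrhenius' law. Archilla, Cuevas, Alba, Naranjo and Trillo~\cite{ACANT} applied this idea to the conversion of muscovite into lutetium disilicate at 300~$^\circ$C. They modelled the vibrations of the potassium layer, fitted simulated DB populations with the phenomenological statistics of Piazza, Lepri and Livi~\cite{PLL}, and estimated an acceleration by $10^4$--$10^5$. Dubinko, Selyshchev and Archilla~\cite{DSA} added barrier modulation and irradiation, and found larger factors. They kept the same statistics, noted that its lifetime law does not come from first principles, and left open the description of DBs whose energy changes with time.

Simulations have since shown that DB lifetimes in a thermal background grow very quickly with their size~\cite{Iubini,ABF}. The available theorems concern other situations. Bambusi~\cite{Bambusi} proved exponentially long stability at weak coupling and zero temperature. Hairer and Mattingly~\cite{HM} and Cuneo, Eckmann and Wayne~\cite{CEW} showed that one fast site slows down dissipation in finite chains. De Roeck and Huveneers~\cite{DRH} proved asymptotic localization at positive temperature as the coupling vanishes. To our knowledge, an acceleration of activation by DBs in a thermal lattice has not been proved.

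Here we prove one for the model of Ref.~\cite{ACANT}, at fixed coupling and temperature. We show that it needs a departure from equilibrium, that an arbitrarily weak one is enough, and we find the resulting exponent. The mechanism is analogous to the overpopulation of high vibrational levels in cold molecular gases~\cite{Treanor}.

Section~2 recalls the kinetics to be tested. Section~3 describes the model and an almost conserved DB energy. Section~4 gives the DB population, the lifetimes and the main result, Theorem~\ref{th:main}. Section~5 summarizes the results and their limits. The proofs are in two appendices, on the thermal background and on DBs.

\section{The conventional chemical kinetics approach}

With $\beta=1/\kb T$, Arrhenius' law for a barrier $E$ reads $k=A\,\mathrm e^{-\beta E}$. The exponential is the probability that a harmonic oscillator holds an energy of at least $E$. References~\cite{ACANT,DSA} replace it by a DB population. They assume that DBs are created at a rate proportional to $\mathrm e^{-\beta E}$ and live for a time proportional to $(E-\Delta)^z$, where $\Delta$ is their minimum energy. This gives the density
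\begin{equation}\label{eq:PLL}
 P_\mathrm{b}(E)\propto (E-\Delta)^z\,\mathrm e^{-\beta E},
\end{equation}
with fitted values of $z$ between $0.5$ and $3$.

Two cautions apply. First, a large prefactor need not be a nonlinear effect. Five harmonic oscillators hold a total energy above $E$ with probability $\mathrm e^{-\beta E}\sum_{j=0}^4(\beta E)^j/j!$. At 573~K the sum is $1.0\times10^4$ for 100~kJ/mol and $1.4\times10^5$ for 200~kJ/mol. Second, a population determines a rate only if it is replenished quickly~\cite{HTB}. We therefore keep the criterion of Ref.~\cite{ACANT}, that a vibration must hold the activation energy, but apply it to a given site and study the probability that it is met within a given time.

\section{Discrete breathers model for potassium vibrations}

The cations form a periodic triangular lattice of any size $\ell\times\ell$, $\ell\ge3$. With unit mass and each bond counted once, as in the equations of motion of Ref.~\cite{ACANT},
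\begin{equation}
 H=\sum_n\Big(\frac{p_n^2}{2}+V(u_n)\Big)+\frac\kappa2\sum_{\{n,n'\}}(u_n-u_{n'})^2,\qquad\kappa>0 .
\end{equation}
We assume that $V=V_1+V_2$, where $V_1$ is an even polynomial with leading term $\gamma u^6$, $\gamma>0$. The term $V_2$ is even, real on the real axis, and analytic and bounded in a strip $|\mathrm{Im}\,u|<r_0$. This includes the muscovite potential
\begin{equation}\label{eq:mica}
 V(u)=D\,(1-\mathrm e^{-b^2u^2})+\gamma u^6 .
\end{equation}

The reacting site is $n=0$. We write $u,p$ for its variables and $\partial=\partial/\partial p$. The other sites form the \emph{background}, and $|n|$ is the lattice distance to $0$. Let $\Hb$ be the value of $H$ at $u=p=0$. The \emph{site energy} is the energy released by bringing the cation to rest at its equilibrium position:
\begin{equation}
 h=H-\Hb=\frac{p^2}{2}+U(u)-uF,\qquad F=\kappa\sum_{|n|=1}u_n ,
\end{equation}
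where $U(u)=V(u)-V(0)+3\kappa u^2$. If $L=\{\,\cdot\,,H\}$ is the Hamiltonian time derivative, then $Lh=-uG$ with $G=\kappa\sum_{|n|=1}p_n$.

The lattice starts in the Gibbs state $\mu\propto\mathrm e^{-\beta H}$. The reacting site may be in contact with a reservoir at inverse temperature $\beta'\in[0,\beta)$:
\begin{equation}\label{eq:sde}
 \d p=-\frac{\partial H}{\partial u}\,\d t-\eps\beta'p\,\d t+\sqrt{2\eps}\,\d B_t,\qquad 0\le\eps\le1,
\end{equation}
where $B_t$ is a Brownian motion. All other equations are Hamiltonian, so the generator is $\LL=L+\eps(\partial^2-\beta'p\,\partial)$. The case $\beta'=0$ is athermal noise, and $\eps=0$ is equilibrium. The mean power supplied is at most $\eps$. The reaction probability is
\begin{equation}
 P_\eps(E,t)=\mathrm{Prob}\Big(\max_{0\le s\le t}h(s)\ge E\Big).
\end{equation}
Positive constants $c,C$, and the meaning of ``large $E$'', depend only on $V,\kappa,\beta,\beta'$. They never depend on $\ell$, $\eps$, $E$ or $t$.

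A site with a large energy $E$ vibrates with a frequency of order $E^{1/3}$, far above the phonon band. It is the core of a DB as long as the sites around it are not also highly excited. We measure their excitation by
\begin{equation}
 S=\sum_{n\neq0}\mathrm e^{-|n|}\,\mathrm e^{\beta w_n/8},\qquad w_n=\frac{p_n^2}{2}+\gamma u_n^6 .
\end{equation}
A small correction then turns $h$ into an almost conserved quantity.

\begin{proposition}\label{prop}
Let $E$ be large and $E^{1/6}\le M\le E^{2/9}$. There is a real-analytic function $\Phi=h+\psi$, defined near the set $\{E/4\le h\le4E,\ S\le\mathrm e^M\}$, such that on this set
\begin{equation}\label{eq:prop1}
 |L\Phi|\le\mathrm e^{-cM},\qquad|\psi|\le CE^{-1/18}.
\end{equation}
If $M=(4E)^{1/6}$, then also
\begin{equation}\label{eq:prop2}
 |\psi|\le CE^{-1/12},\qquad|\partial\psi|\le CE^{-7/12},\qquad|\partial^2\psi|\le CE^{-1}.
\end{equation}
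\end{proposition}

The proof, in Appendix~\ref{ap:normal}, uses the averaging method of Neishtadt~\cite{Neishtadt} and Benettin, Galgani and Giorgilli~\cite{BGG}. Its first correction is of the kind used in Ref.~\cite{HM}. The bounds~(\ref{eq:prop2}) are what will allow the noise to act on the DB without spoiling our control of the background.

\section{Breather statistics and its effect on the reaction rate}

\subsection{Breather statistics theory}

Let $\langle\cdot\rangle$ denote the average in the background measure $\mub\propto\mathrm e^{-\beta\Hb}$. Let $\Theta(E,F)$ be the derivative in $E$ of the area of $\{(u,p):h\le E\}$ at fixed $F$, that is, the period at energy $E$. Put $\mathcal Z=\langle\int\mathrm e^{-\beta h}\,\d u\,\d p\rangle$.

\begin{theorem}\label{th:pop}
The equilibrium density of $h$ is $\rho(E)=\mathcal Z^{-1}\langle\Theta(E,F)\rangle\,\mathrm e^{-\beta E}$, with $c\le\mathcal Z\le C$. For large $E$,
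\begin{equation}\label{eq:rho}
 \rho(E)=\frac{\sqrt2\,\mathrm B(\frac16,\frac12)}{3\,\gamma^{1/6}\mathcal Z}\;E^{-1/3}\,\mathrm e^{-\beta E}\,\big(1+O(E^{-1/3})\big),
\end{equation}
where $\mathrm B$ is the beta function. For the potential~(\ref{eq:mica}), let $K_+=6\kappa+2Db^2$ and $K_-=6\kappa-4\mathrm e^{-3/2}Db^2$. If $K_->0$, then for every $E$
\begin{equation}\label{eq:two}
 \mu(h\ge E)\le\sqrt{K_+/K_-}\;\exp\!\big(15\gamma/\beta^2K_+^3\big)\;\mathrm e^{-\beta E}.
\end{equation}
\end{theorem}

Thus the equilibrium tail has the form~(\ref{eq:PLL}) with $z=-1/3$. The muscovite parameters~\cite{ACANT} are $D=5.42$~kJ/mol, $b^2=36.0$~\AA$^{-2}$, $\gamma=597$~kJ\,mol$^{-1}$\AA$^{-6}$ and $\kappa=60.2$~kJ\,mol$^{-1}$\AA$^{-2}$. They give $K_+\approx752$ and $K_-\approx187$ in the units of $\kappa$. At 573~K the prefactor in Eq.~(\ref{eq:two}) is below $2.1$. This does not contradict the count of Ref.~\cite{ACANT}, which concerns energies spread over several sites after cooling. It shows that the energy held by one cation has no comparable excess.

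\subsection{Creation rates and lifetimes}

A \emph{passage} across $[E,E+1]$ is a stretch of the motion during which $h$ goes from one end of this interval to the other while staying inside it.

\begin{theorem}\label{th:life}
Let $\eps=0$ and let $E$ be large. The mean number of passages across $[E,E+1]$ during a time $t$ is at most $t\exp(-\beta E-cE^{2/9})$. Consequently:

a) Given that $h(0)\in[E,E+1]$, the probability that $h$ leaves $(E-1,E+2)$ before time $t$ is at most $t\exp(-cE^{2/9})$.

b) The reaction probability satisfies
\begin{equation}\label{eq:P0}
 P_0(E,t)\le CE^{-1/3}\mathrm e^{-\beta E}+t\,\exp(-\beta E-cE^{2/9}).
\end{equation}
\end{theorem}

Both hypotheses behind Eq.~(\ref{eq:PLL}) therefore fail at high energy in this model. Lifetimes exceed every power of $E$, and the creation rate is smaller than $\mathrm e^{-\beta E}$ by more than any power. The first term of Eq.~(\ref{eq:P0}) counts the DBs already present. Once they are discounted, activation in equilibrium is \emph{slower} than Arrhenius' law predicts.

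\subsection{Effect on the reaction rate}

The same isolation makes a DB very sensitive to any other source of energy. The cold lattice acts on it at a rate that is stretched-exponentially small in its energy, while the contact acts at a rate proportional to $\eps$. Above some energy, the contact wins.

\begin{theorem}\label{th:main}
Let $0\le\beta'<\beta$. There are constants $C_1,C_2,m$ with the following property. For $0<\eps\le1$ put
\begin{equation}
 E_\eps=C_1\log^6\frac2\eps,\qquad t_E=\frac{C_2\log E}{\eps\,(\beta'+1/E)} .
\end{equation}
Then, for every lattice size, every $E\ge2E_\eps$ and every $t\ge0$,
\begin{align}
 P_\eps(E,t_E)&\ge E^{-m}\exp\big(-\beta'E-(\beta-\beta')E_\eps\big),\label{eq:lower}\\
 P_\eps(E,t)&\le C\,(1+t)\,E\,\exp(-\beta'E+\eps\beta't).\label{eq:upper}
\end{align}
In particular, for each fixed $\eps>0$ and uniformly in the lattice size,
\begin{equation}\label{eq:sharp}
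 \log P_\eps(E,t_E)=-\beta'E+O(\log E)\qquad(E\to\infty).
\end{equation}
\end{theorem}

This has three consequences.

a) The Arrhenius exponent is discontinuous at $\eps=0$. For any $\eps>0$ it is that of the reservoir. The cause is not a heating of the crystal: for $\beta'>0$, the mean energy supplied to the whole lattice during $t_E$ is $O(\log E)$. In an infinite harmonic lattice, the same contact changes the exponent of the site energy only by $O(\eps)$ (Appendix~\ref{ap:harmonic}).

b) By Eqs.~(\ref{eq:P0}) and~(\ref{eq:lower}), the amplification over equilibrium is
\begin{equation}\label{eq:ampl}
 \frac{P_\eps(E,t_E)}{P_0(E,t_E)}\ge\frac{c}{E^m(1+t_E)}\,\exp\big((\beta-\beta')(E-E_\eps)\big).
\end{equation}
It is exponentially large in $E$ even if $\eps$ is as small as $\exp(-E^{1/7})$.

c) For athermal noise, the mean rate $P_\eps(E,t_E)/t_E$ is at least $c\,\eps\,E^{-m-2}\,\mathrm e^{-\beta E_\eps}$. The barrier enters only through a power. The apparent activation energy is at most $E_\eps$, which does not depend on the barrier.

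\section{Summary and conclusions}

We have replaced the phenomenological DB statistics of the muscovite model by estimates derived from its dynamics. In equilibrium, high site energies are not overpopulated, and their creation is anomalously slow. With an arbitrarily weak hot or athermal contact, DBs produce the effect suggested by MacKay and Aubry, and the new Arrhenius exponent is determined exactly.

The results have limits. The model is classical, the reaction is represented by an energy threshold, and the contact acts on the reacting site only. The powers $2/9$, $6$ and $m$ are not claimed to be optimal. Equation~(\ref{eq:two}) holds at all energies, but Theorems~\ref{th:life} and~\ref{th:main} concern DBs well above the phonon band, and we have not evaluated their constants. We therefore do not claim that they apply at 100--200~kJ/mol, or that they explain the hydrothermal experiment. They indicate that an explanation of that experiment by DBs should identify a source of energy out of equilibrium, which may be very weak.

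\section*{Appendices}
\appendix
\numberwithin{equation}{section}

\section{Phonon statistics}

\subsection{The thermal background}\label{ap:background}

We use a standard argument for unbounded spins~\cite{BHK}. Under $\mub$, given the other sites, $u_n$ has a density proportional to $\exp(-\beta U(u_n)+\beta u_nF_n)$. Here $F_n$ is $\kappa$ times the sum of the neighbouring displacements. Since $U$ is even, the normalizing integral is at least its value at $F_n=0$. By Young's inequality, the conditional mean of $\exp(\beta\gamma u_n^6/2)$ is at most
\[
 C\exp\big(C|F_n|^{6/5}\big)\le C'\exp\Big(\frac{\beta\gamma}{24}\sum_{n'\sim n}u_{n'}^6\Big).
\]
The number $X=\max_n\langle\exp(\beta\gamma u_n^6/2)\rangle$ is finite on a finite lattice. H\"older's inequality gives $X\le C'X^{1/2}$, so $X\le C'^2$. The momenta are Gaussian, and hence
\begin{equation}\label{eq:moments}
 \langle\mathrm e^{\beta w_n/2}\rangle\le C\qquad(n\ne0).
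\end{equation}
In particular, all moments of $F$ and $G$ are bounded. Each $Lw_n$ is bounded by $1+|u|$ times a polynomial in the background variables at and next to $n$. Since $\sum_n\mathrm e^{-|n|}\le C$, there is a function $S_1$ of the background with
\begin{equation}\label{eq:S}
 |LS|\le(1+|u|)\,S_1,\qquad\langle S^2\rangle+\langle S_1^2\rangle\le C .
\end{equation}
Finally, for $M\ge1$ the condition $S\le\mathrm e^M$ gives $w_n\le8(M+|n|)/\beta$. Therefore
\begin{equation}\label{eq:good}
 |u_n|\le CM^{1/6},\qquad|p_n|\le CM^{1/2}\qquad(0<|n|\le M+2).
\end{equation}

\subsection{The harmonic lattice with a hot contact}\label{ap:harmonic}

This comparison is not used in the proofs. Take $V=\omega_0^2u^2/2$ on the infinite lattice. Split the noise in Eq.~(\ref{eq:sde}) into independent parts of intensities $2\eps\beta'/\beta$ and $2\eps(1-\beta'/\beta)$. The first, together with the friction, preserves $\mu$. The second adds an independent centred Gaussian vector to $(u,p,F)$.

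The free responses of $u,p,F$ to an impulse at site $0$ are Fourier transforms of bounded multiples of the phonon density of states. This density is bounded apart from a logarithmic van Hove singularity, so the responses are square integrable. Friction divides their Laplace transforms by $1+\eps\beta'\hat K$, where $\hat K$ is the transformed response of $p$ and $\mathrm{Re}\,\hat K\ge0$. By Plancherel's theorem, the added covariance is $O(\eps)$ at all times. Since $h$ is a quadratic form in $(u,p,F)$, the exponent of its tail stays within $O(\eps)$ of $\beta$.

\section{Breather statistics}

\subsection{Population: proof of Theorem~\ref{th:pop}}

Put $\d\nu=\d u\,\d p\,\d\mub$, so that $\d\mu=\mathcal Z^{-1}\mathrm e^{-\beta h}\d\nu$. For functions $f$ of $h$ and $v$ of the background,
\begin{equation}\label{eq:shell}
 \int f(h)\,v\,\d\nu=\int f(y)\,\langle v\,\Theta(y,F)\rangle\,\d y .
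\end{equation}
This gives the formula for $\rho$. The integral $\int\mathrm e^{-\beta h}\d u\,\d p$ lies between its value at $F=0$ and $C\exp(C|F|^{6/5})$. By Eq.~(\ref{eq:moments}), $c\le\mathcal Z\le C$.

The vector field $u\,\partial_u+\frac12p\,\partial_p$ has divergence $3/2$, and the derivative of $h$ along it is $h+uU'-U\ge h-C$. For large $E$ and any $F$, the level $h=E$ is therefore a single regular curve. The divergence theorem gives $(E-C)\,\Theta\le\frac32\,\mathrm{Area}\{h\le E\}$. On that region,
\begin{equation}\label{eq:up}
 u^6+p^2\le C\,(E+|F|^{6/5}),
\end{equation}
and so
\begin{equation}\label{eq:period}
 \Theta(E,F)\le CE^{-1/3}(1+|F|)^{4/5}.
\end{equation}
Now rescale $u=E^{1/6}\xi$, $p=E^{1/2}\zeta$, $t=E^{-1/3}s$. If $|F|\le E^{1/2}$, the rescaled potential is within $O(E^{-1/3})$ of $\gamma\xi^6$ in $C^2$ on compact sets. Hence
\begin{equation}\label{eq:period2}
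 \Theta(E,F)=\big(1+O(E^{-1/3})\big)\,\frac{2\sqrt2}{\gamma^{1/6}E^{1/3}}\int_0^1\frac{\d x}{\sqrt{1-x^6}} .
\end{equation}
The last integral is $\mathrm B(\frac16,\frac12)/6$. Larger values of $|F|$ are negligible by Eqs.~(\ref{eq:moments}) and~(\ref{eq:period}). This proves Eq.~(\ref{eq:rho}).

For the potential~(\ref{eq:mica}) we have $U''\ge K_-$. At fixed $F$ the velocity solves $\ddot p+U''(u)\,p=0$, so Sturm comparison gives $\Theta\le2\pi/\sqrt{K_-}$. Also $U\le K_+u^2/2+\gamma u^6$. Jensen's inequality for the Gaussian measure then gives
\[
 \mathcal Z\ge\frac{2\pi}{\beta\sqrt{K_+}}\exp\big(-15\gamma/\beta^2K_+^3\big).
\]
Integrating $\rho$ proves Eq.~(\ref{eq:two}).\qed

\subsection{One oscillator of large energy}\label{ap:one}

Let $(\theta,I)$ be angle--action variables for $H_0=p^2/2+U(u)$ on the annulus $E/8\le H_0\le8E$, and let $\omega=H_0'(I)$. For a function $f$, write $\bar f$ for its mean over $\theta$ and $\tilde f=f-\bar f$. The function
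\begin{equation}\label{eq:J}
 Jf=\frac1{2\pi\omega}\int_0^{2\pi}s\,\tilde f(\theta+s)\,\d s
\end{equation}
has zero mean and solves $\omega\,\partial_\theta Jf=\tilde f$. Since $U$ is even, $\bar u=0$. We put $Q=Ju$.

For some constant $\sigma>0$, the chart extends analytically to complex distances $\sigma E^{1/2}$ in $I$ and $\sigma E^{-1/6}$ in $\theta$. There $cE^{1/3}\le|\omega|\le CE^{1/3}$ and, for $i+j\le2$,
\begin{equation}\label{eq:chart}
 |\partial_\theta^i\partial_I^ju|\le CE^{1/6-2j/3},\qquad|\partial_\theta^i\partial_I^jQ|\le CE^{-1/6-2j/3}.
\end{equation}

To see this, use the rescaling above. On $\{|\xi|\le C,\ |\mathrm{Im}\,\xi|\le r_0E^{-1/6}/2\}$, the rescaled potential and its first four derivatives are within $O(E^{-1/3})$ of those of $\gamma\xi^6$. Consider the solution starting at $(0,\zeta)$, for bounded times $s$. If $\zeta$ and $s$ are moved from real values by a small multiple of $E^{-1/6}$, Gronwall's inequality keeps the solution in this strip. Its derivatives in $(\zeta,s)$ up to third order are bounded, by the variational equations. The period is a simple zero of $\xi$, with slope $\zeta$ bounded away from zero. It is therefore analytic, with bounded derivatives, on a neighbourhood of comparable size. The angle is $2\pi s$ divided by the period, and the derivative of the action with respect to the energy is the period divided by $2\pi$. Undoing the scaling gives Eq.~(\ref{eq:chart}).

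The rescaled chart has unit Jacobian and bounded second derivatives, so the inverse function theorem applies uniformly. It has two consequences. At real points,
\begin{equation}\label{eq:dQ}
 |\partial^jQ|\le CE^{-1/6-j/2}\qquad(j\le2).
\end{equation}
Also, a complex change of $p$ of modulus $cE^{1/3}$, at fixed $u$, moves $(\theta,I)$ by less than a quarter of the widths above.

\subsection{The dressed energy: proof of Proposition~\ref{prop}}\label{ap:normal}

\emph{Domains.} Set to zero all variables with $|n|>M+2$. We check at the end that this does not affect $L\Phi$. Let $\mathcal K$ be the real set defined by $E/8\le H_0\le8E$ and Eq.~(\ref{eq:good}). By Eq.~(\ref{eq:up}), it contains the set in the proposition.

Measure vectors in the supremum norm, with units $\sigma E^{1/2}$ for $I$, $\sigma E^{-1/6}$ for $\theta$, $r_0/2$ for each $u_n$, and $\sqrt M$ for each $p_n$. For $s\le1$, let $\DD_s$ be the complex neighbourhood of $\mathcal K$ of radius $s$, and let $\|f\|_s=\sup_{\DD_s}|f|$. Write $X_f$ for the Hamiltonian vector field of $f$. The units of each conjugate pair have a product of at least $c\sqrt M$. Cauchy's inequality, applied along coordinate lines and along $X_g$, gives on $\DD_{s-d}$
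\begin{equation}\label{eq:cauchy}
 |X_f|\le\frac{C\|f\|_s}{d\sqrt M},\qquad|\{f,g\}|\le\frac{\|f\|_s}{d}\,|X_g| .
\end{equation}
These bounds do not involve the number of sites. On $\DD_1$ we have $|\dot u_n|\le CM^{1/2}$ and $|\dot p_n|\le CM^{5/6}$ for the flow of $\Hb$. Thus $|X_{\Hb}|\le C\sqrt M$.

\emph{First transformation.} Write $H=H_0+\Hb+W$ with $W=-uF$. Let $\varphi_0^s$ be the flow of $\chi_0=-FQ$, and $\varphi_0=\varphi_0^1$. By Eq.~(\ref{eq:chart}), it moves points by $o(1)$ as $E\to\infty$. It preserves $Q$ and all background positions, and it adds $s\kappa Q$ to the six momenta with $|n|=1$. Since $\{H_0,\chi_0\}=-W$ and $\{W,\chi_0\}=F^2\{u,Q\}=O(M^{1/3}E^{-2/3})$,
\begin{align}
 h\circ\varphi_0&=H_0+\int_0^1s\,\{W,\chi_0\}\circ\varphi_0^s\,\d s=H_0+O(E^{-1/2}),\label{eq:h0}\\
 \Hb\circ\varphi_0&=\Hb+QG+3\kappa^2Q^2 .
\end{align}
Thus $H\circ\varphi_0=H_0+\Hb+f_1$ on $\DD_{7/8}$, where
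\[
 f_1=QG+O(E^{-1/3}),\qquad\|f_1\|_{7/8}\le CE^{-1/6}\sqrt M .
\]

\emph{Iteration.} Suppose the Hamiltonian is $H_0+\Hb+Z_j+f_j$ on $\DD_s$, with $Z_j$ independent of $\theta$ and $Z_1=0$. Let $\varphi_j^r$ be the flow of $\chi_j=Jf_j$, and $\varphi_j=\varphi_j^1$. Then $\{H_0,\chi_j\}=-\tilde f_j$ and $\|\chi_j\|_s\le CE^{-1/3}\|f_j\|_s$. Composing with $\varphi_j$ gives a Hamiltonian of the same form, with $Z_{j+1}=Z_j+\bar f_j$ and
\[
 f_{j+1}=\int_0^1\{\Hb+Z_j+\bar f_j+r\tilde f_j,\ \chi_j\}\circ\varphi_j^r\,\d r .
\]
Assume that $\|Z_j\|_s\le1$, $\|f_j\|_s\le C\,2^{-j}E^{-1/6}\sqrt M$ and $d\ge1/(8M)$. By Eq.~(\ref{eq:cauchy}), on $\DD_{s-d/2}$,
\begin{equation}\label{eq:move}
 |X_{\chi_j}|\le C\,2^{-j}E^{-1/2}/d\le d/2 .
\end{equation}
The last inequality holds because $M^2E^{-1/2}\le E^{-1/18}$. On the same domain, the vector field of the first entry of the bracket is at most $C\sqrt M+C/(d\sqrt M)\le C\sqrt M$. Hence
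\begin{equation}
 \|f_{j+1}\|_{s-d}\le C\,\frac{\sqrt M\,E^{-1/3}}{d}\,\|f_j\|_s .
\end{equation}
For $j=1$ take $d=1/8$. This gives $\|f_2\|_{3/4}\le CME^{-1/2}$. For $j=2,\dots,N+1$ take $d=1/(8N)$, with $N=\lfloor c_1M\rfloor$ and $c_1\le1$. The contraction factor is at most $Cc_1M^{3/2}E^{-1/3}\le Cc_1$, and we choose $c_1$ to make it at most $1/2$. The assumptions on $Z_j$ and $f_j$ then hold by induction, and
\begin{equation}\label{eq:fj}
 \|f_j\|_{5/8}\le C\,2^{-j}ME^{-1/2}\qquad(2\le j\le N+2).
\end{equation}

\emph{The invariant.} Put $\Psi=\varphi_0\circ\varphi_1\circ\dots\circ\varphi_{N+1}$ and $\Phi=H_0\circ\Psi^{-1}$. By Eq.~(\ref{eq:move}) the displacements add up to $o(1)$. So $\Psi^{-1}$ and its partial compositions map $\DD_{1/4}$ into $\DD_{1/2}$. Since $H_0$ commutes with $\Hb$ and $Z_{N+2}$,
\[
 |L\Phi|=|\omega\,\partial_\theta f_{N+2}|\circ\Psi^{-1}\le CM\,2^{-N}\le\mathrm e^{-cM}.
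\]
By induction, $f_j$ and $\chi_j$ depend only on sites with $|n|\le j$. Thus $L\Phi$ involves only $|n|\le N+2$, and the truncation has no effect on it.

Next, $H_0\circ\varphi_j^{-1}=H_0+\int_0^1\tilde f_j\circ\varphi_j^{-r}\,\d r$ for $j\ge1$. We sum these increments. Those with $j\ge2$ total $O(ME^{-1/2})$, by Eq.~(\ref{eq:fj}). The one with $j=1$ is $QG+O(E^{-1/3})$, by Eq.~(\ref{eq:move}) and $\bar Q=0$. The map $\varphi_0^{-1}$ changes $QG$ by $-6\kappa^2Q^2=O(E^{-1/3})$. Using Eq.~(\ref{eq:h0}) and $M\ge E^{1/6}$, we obtain
\begin{equation}
 \Phi=h+QG+O(ME^{-1/2})\qquad\text{on }\DD_{1/4}.
\end{equation}
This completes Eq.~(\ref{eq:prop1}). For $M=(4E)^{1/6}$, the remainder is $O(E^{-1/3})$. Cauchy's inequality on a disc of radius $cE^{1/3}$ in $p$ bounds its $j$-th derivative by $CE^{-(1+j)/3}$. By Eq.~(\ref{eq:dQ}), $|\partial^j(QG)|\le CE^{-1/12-j/2}$. These two bounds give Eq.~(\ref{eq:prop2}).\qed

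\subsection{Lifetimes: proof of Theorem~\ref{th:life}}

As in Ref.~\cite{CM}, we use the invariance of $\mu$ to turn phase-space averages into bounds in time. Take $M=E^{2/9}$ and define
\[
 R=\mathbf 1_{\{E\le h\le E+1\}}\Big(\mathbf 1_{\{S\le\mathrm e^M\}}|L\Phi|+\mathrm e^{-M}S\,|Lh|+\mathrm e^{-M}|LS|\Big).
\]
During each passage, the time integral of $R$ is at least $1/2$. If $S\le\mathrm e^M$ throughout, this is because $\Phi$ changes by at least $1/2$. If $S\ge\mathrm e^M/2$ throughout, it is because $h$ changes by $1$. In the remaining case, $S$ varies by at least $\mathrm e^M/2$.

The mean number of passages is therefore at most $2t\int R\,\d\mu$. Equations~(\ref{eq:prop1}), (\ref{eq:S}) and (\ref{eq:shell})--(\ref{eq:period}), with the Cauchy--Schwarz inequality, give $\int R\,\d\mu\le C\mathrm e^{-\beta E-cM}$. The constant is absorbed by decreasing $c$.

In case a), leaving the interval requires a passage across $[E-1,E]$ or $[E+1,E+2]$. We divide the probability of this by $\mu(E\le h\le E+1)\ge cE^{-1/3}\mathrm e^{-\beta E}$. In case b), either $h(0)\ge E-1$ or there is a passage across $[E-1,E]$.\qed

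\subsection{Breathers with a hot contact: proof of Eq.~(\ref{eq:lower})}

Put $\eta=\beta-\beta'$ and $E_*=E_\eps/2$. The constant $C_1$ will be taken large at several points. Let $X_s$ denote the process, and let $\tau$ be its exit time from the bounded open set
\[
 \Omega=\{E_*<h<E,\ S<\exp(h^{1/6})\}.
\]
On $\Omega$, Eqs.~(\ref{eq:good}), (\ref{eq:up}) and~(\ref{eq:period}) give $u^6+p^2\le Ch$, $|G|\le Ch^{1/12}$ and $\Theta\le C$.

\emph{Step 1: one invariant for all energies.} Let $\Phi_i=h+\psi_i$ be given by Proposition~\ref{prop} at energy $2^i$, with $M=(2^{i+2})^{1/6}$. Take a smooth partition of unity $q_i(y)=q(y/2^i)$ on $y>0$, with $q$ supported in $[1/2,2]$. From now on,
\[
 \Phi=h+\psi,\qquad\psi=\sum_i\int_h^{\Phi_i}q_i(y)\,\d y=\sum_i\psi_i\int_0^1q_i(h+r\psi_i)\,\d r .
\]
The $i$-th term vanishes unless $2^i/3\le h\le3\cdot2^i$. So the sum is locally finite and smooth near $\overline\Omega$. Since $\sum_iq_i(h)=1$, we have $L\Phi=\sum_iq_i(\Phi_i)\,L\Phi_i$. Also $|\partial^jq_i(h+r\psi_i)|\le Ch^{-j/2}$ for $j\le2$. Therefore, on $\overline\Omega$,
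\begin{equation}\label{eq:glued}
 |\psi|\le Ch^{-1/12},\quad|\partial\psi|\le Ch^{-7/12},\quad|\partial^2\psi|\le\frac Ch,\quad|L\Phi|\le C\mathrm e^{-ch^{1/6}}\le\frac\eps h .
\end{equation}
The last inequality holds because $h\ge\frac12C_1\log^6(2/\eps)$ with $C_1$ large.

\emph{Step 2: the background stays thermal.} Choose a constant $S_0\ge2\langle S\rangle$, and put
\[
 \mathcal A=\{2E_*\le h\le2E_*+1,\ S\le S_0\}\subset\Omega .
\]
The force $F$ is bounded on $\mathcal A$, so Eqs.~(\ref{eq:shell}) and~(\ref{eq:period2}) give
\begin{equation}\label{eq:muA}
 \mu(\mathcal A)\ge cE_*^{-1/3}\mathrm e^{-2\beta E_*}.
\end{equation}
Below, $\EE$ refers to the process started from $\mu(\,\cdot\,|\mathcal A)$. Let $\rho_0$ be the Lebesgue density of this law.

Let $g$ be the Lebesgue density of the measure $\mathrm e^{\eta\psi-\beta'h}\d\nu$, so that $g\propto\exp(-\beta H+\eta\Phi)$. The formal adjoint of $\LL$ is $\LL^*f=-Lf+\eps\,\partial(\partial f+\beta'pf)$. Since $\partial g+\beta'pg=\eta\,g\,\partial\psi$, Eq.~(\ref{eq:glued}) gives
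\[
 \frac{\LL^*g}{g}=-\eta L\Phi+\eps\big(\eta\,\partial^2\psi+\eta^2(\partial\psi)^2-\eta\beta'p\,\partial\psi\big)\le\eps\Big(\frac{\beta'}8+\frac\alpha h\Big),
\]
with a constant $\alpha\ge1$ that does not depend on $C_1$. Define the discount rate $k=\eps(\beta'/4+2\alpha/h)$. Then $kg-\LL^*g\ge\eps g/h$ on $\Omega$. By Eq.~(\ref{eq:muA}),
\begin{equation}\label{eq:Gamma}
 \rho_0\le\Gamma\,(kg-\LL^*g),\qquad\Gamma=C\eps^{-1}E_*^2\,\mathrm e^{2\beta'E_*}.
\end{equation}

The noise is additive. For each noise path, the flow is therefore invertible and has Jacobian $\mathrm e^{-\eps\beta's}$. The reversed path $\hat X$ is a diffusion with generator $\LL^*-\eps\beta'$. Let $\hat\tau$ be its exit time from $\Omega$. Changing variables from the initial to the final point gives, for $f\ge0$,
\[
 \EE\int_0^\tau\mathrm e^{-\int_0^sk}f(X_s)\,\d s=\int_\Omega f(y)\;\hat\EE_y\!\int_0^{\hat\tau}\mathrm e^{\int_0^s(\eps\beta'-k)}\rho_0(\hat X_s)\,\d s\;\d y .
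\]
By Eq.~(\ref{eq:Gamma}) and Dynkin's formula for $g\ge0$ along $\hat X$, the inner expectation is at most $\Gamma g(y)$. Since $\psi$ is bounded,
\begin{equation}\label{eq:occ}
 \EE\int_0^\tau\mathrm e^{-\int_0^sk}f(X_s)\,\d s\le C\,\Gamma\int_\Omega f\,\mathrm e^{-\beta'h}\,\d\nu .
\end{equation}
On the right-hand side the background has its Gibbs distribution at the \emph{cold} temperature. The bound does not depend on the duration of the motion.

\emph{Step 3: the breather climbs.} Let $m=4\alpha+4$, $Y(y)=y^m\mathrm e^{\beta'y}$ and $k_0=\eps(\beta'+1/E)/4$. For large $C_1$, both $\Phi/h$ and $Y(\Phi)/Y(h)$ lie in $[0.9,1.1]$. Using $Y''\ge\beta'Y'$, $\partial\Phi=p+\partial\psi$ and Eq.~(\ref{eq:glued}),
\begin{align}
 \LL\,Y(\Phi)&\ge Y'(\Phi)\big[L\Phi+\eps\,(1+\partial^2\psi+\beta'\,\partial\psi\,\partial\Phi)\big]\nonumber\\
 &\ge\tfrac34\,\eps\,(\beta'+m/\Phi)\,Y(\Phi)\ \ge\ (k+k_0)\,Y(\Phi).\label{eq:sub}
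\end{align}

To deal with exits caused by an excited background, put
\[
 Y_1=2\,Y(h)\,S\,\exp(-h^{1/6}).
\]
Then $Y_1\ge Y(\Phi)$ on the boundary $S=\exp(h^{1/6})$. Since $S$ does not depend on $p$, Eq.~(\ref{eq:S}) gives
\[
 |\LL Y_1|\le C\,h\,Y(h)\exp(-h^{1/6})\,(S+S_1)\qquad\text{on }\Omega .
\]
Write $Y_*=Y(2E_*)$. By Eqs.~(\ref{eq:occ}) and~(\ref{eq:shell}),
\begin{equation}\label{eq:err}
 \EE\int_0^\tau\mathrm e^{-\int_0^sk}\,|\LL Y_1|\,\d s\le C\,\Gamma\int_{E_*}^\infty y^{m+1}\exp(-y^{1/6})\,\d y\le0.1\,Y_* .
\end{equation}
The last step holds for large $C_1$, because $\exp(-E_*^{1/6}/2)$ then compensates the factor $C/\eps$. This fixes $C_1$, which we also take large enough that $Y(\Phi)-Y_1\ge0.8\,Y_*$ on $\mathcal A$.

By Eq.~(\ref{eq:sub}), $(\LL-k-k_0)(Y(\Phi)-Y_1)\ge-|\LL Y_1|$. Dynkin's formula and Eq.~(\ref{eq:err}) give, for every $s$,
\begin{equation}\label{eq:dynkin}
 \EE\Big[\mathrm e^{-\int_0^{s\wedge\tau}(k+k_0)}\,\big(Y(\Phi)-Y_1\big)(X_{s\wedge\tau})\Big]\ge0.7\,Y_* .
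\end{equation}

\emph{Step 4: conclusion.} Paths that exit through $S=\exp(h^{1/6})$ make a nonpositive contribution to Eq.~(\ref{eq:dynkin}). Paths that exit through $h=E_*$ contribute at most $1.1\cdot2^{-m}Y_*\le0.1\,Y_*$. For the paths still inside, Eq.~(\ref{eq:occ}) gives
\[
 \int_0^\infty\EE\big[\mathrm e^{-\int_0^sk}\,Y(\Phi);\ \tau>s\big]\,\d s\le C\,\Gamma E^{m+1}\le C\eps^{-1}E^{m+1}Y_* .
\]
Hence there is an $s\in[t_E/2,t_E]$ at which their contribution is at most
\[
 C\,(\eps t_E)^{-1}\,\mathrm e^{-k_0t_E/2}\,E^{m+1}\,Y_* .
\]
Since $k_0t_E/2=\frac18C_2\log E$, this is below $0.1\,Y_*$ for large $C_2$.

The paths that exit through $h=E$ before time $s$ must therefore contribute at least $0.5\,Y_*$. Each contributes at most $1.1\,Y(E)$, so their probability is at least $0.4\,Y_*/Y(E)$. Multiplying by Eq.~(\ref{eq:muA}),
\[
 P_\eps(E,t_E)\ge c\,E_*^{m-1/3}\,E^{-m}\exp(-\beta'E-2\eta E_*).
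\]
For large $C_1$, this is Eq.~(\ref{eq:lower}).\qed

\subsection{The matching bound: proof of Eqs.~(\ref{eq:upper}) and~(\ref{eq:sharp})}

For $\beta'=0$, Eq.~(\ref{eq:upper}) is trivial. Let $\beta'>0$, and start the process from $\mu$. The measure $\mathrm e^{-\beta'H}\d x$ is invariant, and $\LL\,\mathrm e^{\beta'H}=\eps\beta'\mathrm e^{\beta'H}$. With $\delta H=H(X_s)-H(X_0)$ and $r=\beta/\beta'$, these two facts give, for $f\ge0$,
\[
 \EE\big[f(X_s)^r\,\mathrm e^{-\eta\,\delta H}\big]=\int f^r\,\d\mu,\qquad\EE\,\mathrm e^{\beta'\delta H}\le\mathrm e^{\eps\beta's}.
\]
Write $f=(f\,\mathrm e^{-\eta\,\delta H/r})\,\mathrm e^{\eta\,\delta H/r}$ and note that $\eta/(r-1)=\beta'$. H\"older's inequality yields
\[
 \EE f(X_s)\le\mathrm e^{\eps\beta's}\,\|f\|_{L^r(\mu)} .
\]
Let $\phi$ be a smooth step that rises from $0$ at $E-1$ to $1$ at $E$. By Dynkin's formula,
\[
 P_\eps(E,t)\le\mu(h\ge E-1)+\int_0^t\EE\,|\LL\phi(h)|(X_s)\,\d s .
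\]
Here $|\LL\phi(h)|\le C(1+p^2+|uG|)\,\mathbf 1_{\{E-1\le h\le E\}}$. By Eqs.~(\ref{eq:moments}) and (\ref{eq:shell})--(\ref{eq:period}), its norm in $L^r(\mu)$ is at most $CE\,\mathrm e^{-\beta E/r}=CE\,\mathrm e^{-\beta'E}$. This proves Eq.~(\ref{eq:upper}). Since $\eps\beta't_E\le C_2\log E$, Eqs.~(\ref{eq:lower}) and~(\ref{eq:upper}) together give Eq.~(\ref{eq:sharp}).\qed

\end{document}
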